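\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage[margin=2.5cm]{geometry}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\begin{center}
{\Large \bf Inclusive $\chi_{c,b}(1^{++})$ production from any number of parton cascades}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the conversion of a fast gluon into a $\chi_{c,b}$ meson in the field of a dense hadron, at leading order in the production vertex and in the quark velocity, and to all orders in the field. Rescattering removes the Landau--Yang suppression of $\chi(1^+)$, but we show that it leaves two identities intact. In the target frame, $\chi(1^+)$ and $\chi(2^+)$ have equal cross sections for spin projection $\pm1$, and cross sections in the ratio $3:1$ for projection 0. This holds for an arbitrary field, at every $p_t$, with the colour-octet channel included. It gives the optimal bound $\sigma(2^+)/\sigma(1^+)\ge1/3$ and a parameter-free relation between this ratio and the two decay polarizations. For independent cascades, at leading-logarithmic accuracy, we obtain the two- and three-cascade terms in closed form. The first corrects the estimate of Shuvaev, Khoze, Martin and Ryskin. The colour-singlet sum over all cascades is bounded: per unit area it tends to a constant, which we calculate, and the ratio $\sigma(2^+)/\sigma(1^+)$ tends to one.
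\end{abstract}

\section{Introduction}

Two real gluons can fuse into a $\chi(2^+)$ meson, but the Landau--Yang rule~\cite{LY} forbids them to form a $\chi(1^+)$. Nevertheless the measured ratio $R_{21}=\sigma(2^+)/\sigma(1^+)$ is of order one, for both charm and bottom~\cite{data}. The two states are also polarized differently~\cite{CMSpol}.

Shuvaev, Khoze, Martin and Ryskin~\cite{SKMR} proposed that the rule is avoided at high energy by taking two gluons from different parton cascades of one hadron. They estimated this term in the leading-logarithm (LL) approximation. Since it contains the square of a small-$x$ gluon density, they concluded that it eventually dominates. Siddikov and Schmidt~\cite{SS} later argued that there is no such three-pomeron contribution for $P$-wave states.

When a second cascade matters, further cascades should be included too. Multiple scattering of $\chi$ mesons in nuclei was treated in~\cite{KTH}. Kang, Ma and Venugopalan~\cite{KMV} expressed the spin-summed $\chi_J$ cross sections through correlators of Wilson lines, and $J/\psi$ polarization was studied in that framework in~\cite{MSV}. The most complete $\chi_c$ calculation known to us is that of He and Liu~\cite{HL}. They evaluate the spin-summed cross sections numerically, with Gaussian correlators at $N_c=3$ and a fitted colour-octet matrix element. Their $R_{21}$ agrees with the $p$Pb data and lies above the $pp$ data. Polarized $\chi_c$ production has been calculated without rescattering~\cite{pol}, and light-front helicity amplitudes are known for the related photon-induced processes~\cite{LFchi}.

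Here we resolve the all-order cross sections in spin. This leads to statements that need no model of the target and no fitted matrix element: the identities (\ref{eq:rules}), the bound (\ref{eq:bound}) and the measurable relation (\ref{eq:meas}). As far as we know they are new. We then use the same amplitudes to complete the calculation of~\cite{SKMR}, in (\ref{eq:two}) and (\ref{eq:series}), and to find its strong-field limit (\ref{eq:black}).

Our approximations are those of~\cite{KMV,HL}. Hadron $A$ is dilute and supplies one gluon. The field of hadron $B$ is treated in the eikonal approximation, to all orders. The $g\to Q\bar Q$ vertex is taken at lowest order in $\alpha_s$, and the meson at lowest order in the quark velocity $v$. Below, `exact' means exact within this framework, which is intended for forward $pp$ and $pA$ collisions.

The amplitudes are derived in Sect.~2 and the relations between $\chi(1^+)$ and $\chi(2^+)$ in Sect.~3. Sect.~4 deals with two cascades and Sect.~5 with an arbitrary number. The results are discussed in Sect.~6.

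\section{$\chi_J$ production in an arbitrary gluon field}

\subsection{The $g\to\chi_J$ amplitudes}

A gluon of colour $a$, linear polarization $e$ and zero transverse momentum moves along the unit vector $n$, which defines the third axis. It splits into a quark and an antiquark of mass $m$, with momentum fractions $z$ and $\bar z=1-z$. They cross hadron $B$ at transverse positions $b\pm r/2$ and form a meson of mass $M=2m$, rapidity $Y$ and transverse momentum $p$. For transverse vectors we write $l\times e=l^1e^2-l^2e^1$.

For a colour-singlet pair the field enters only through
\be
\Omega^a(b,r)={\rm Tr}\,[V(b+r/2)\,t^a\,V^\dagger(b-r/2)],\qquad
\tilde\Omega^a(p,\ell)=\int d^2b\,d^2r\,e^{-ip\cdot b+i\ell\cdot r}\,\Omega^a ,
\ee
where $V$ is the Wilson line. A gluon that splits after crossing the field cannot give a singlet. The quark receives momentum $p/2-\ell$ and the antiquark $p/2+\ell$. Hence the relative transverse momenta before ($l$) and after ($k$) the scattering are related by
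\be
l=k+\ell+(z-\tfrac12)\,p,\qquad z-\tfrac12=k^3/M ,
\label{eq:l}
\ee
to first order in the relative momentum $(k,k^3)$ inside the meson.

We use light-front spinors~\cite{LB} in the Dirac representation,
\be
u=\frac{P^++\beta m+\alpha_\perp\!\cdot P_\perp}{\sqrt{2P^+}}\binom{\xi}{\sigma_3\xi},\qquad
v=\frac{P^+-\beta m+\alpha_\perp\!\cdot P_\perp}{\sqrt{2P^+}}\binom{\sigma_3\eta}{\eta},
\label{eq:spinors}
\ee
with $P^+=P^0+P^3$. Eikonal scattering does not change $\xi$ or $\eta$. In the meson rest frame these spin labels refer to the axis along the momentum of hadron $B$. This is the {\em target frame}.

For quark and antiquark transverse momenta $l_1$ and $l_2$, direct multiplication gives $\bar u\,e\!\cdot\!\gamma_\perp v=\xi^\dagger{\cal V}\eta/\sqrt{z\bar z}$, with
\be
{\cal V}=m\,\sigma\cdot e+i(\bar zl_1-zl_2)\times e+\sigma_3\,(\bar zl_1+zl_2)\cdot e .
\label{eq:vertex}
\ee
At present $l_1=-l_2=l$. The $Q\bar Q$ wave function of the gluon is $g\,t^a{\cal V}/(l^2+m^2)$, for the measure $dz\,d^2l/16\pi^3$.

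A spin-triplet state with Cartesian index $j$ is described by the matrix $\sigma^j/\sqrt2$ between canonical spinors. The large components of (\ref{eq:spinors}) show that these spinors are $[1-i\sigma\cdot(n\times k)/2m]\xi$ and $[1+i\sigma\cdot(n\times k)/2m]\eta$; this is the Melosh rotation~\cite{Melosh}. So $\sigma^j$ becomes $\sigma^j+i(n\times k)^j/m+O(k^2)$. Its overlap with ${\cal V}/(l^2+m^2)$ is $\sqrt2F^j$, where
\be
F^j=\frac{1}{l^2+m^2}\Big[m\,e^j-\frac{k^3}{m}\,(l\cdot e)\,n^j+\frac{(n\times k)^j}{m}\,(l\times e)\Big].
\label{eq:F}
\ee
The $P$-wave selects the first derivative at zero relative momentum,
\be
G^{ij}=-m^3\int\frac{d^2\ell}{(2\pi)^2}\,\tilde\Omega^a(p,\ell)\,\frac{\partial F^j}{\partial k^i}\bigg|_{k=0,\ k^3=0},\qquad i,j=1,2,3.
\ee
With $D=\ell^2+m^2$, only two transverse vectors appear:
\be
U=\int\frac{d^2\ell}{(2\pi)^2}\,\tilde\Omega^a\,\frac{m^4\ell}{D^2},\qquad
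W=\int\frac{d^2\ell}{(2\pi)^2}\,\tilde\Omega^a\,\Big(\frac{m^2\ell}{D}-\frac{m^4\ell}{D^2}\Big).
\label{eq:UW}
\ee
Indeed, differentiating (\ref{eq:F}) with the help of (\ref{eq:l}) gives, for transverse $i$ and $j$,
\be
\begin{aligned}
G^{ij}&=2U^ie^j-\epsilon^{ij}\,(U+W)\times e,&\qquad G^{33}&=(U+W)\cdot e,\\
G^{3j}&=(p\cdot U)\,e^j/m,&\qquad G^{j3}&=0 .
\end{aligned}
\label{eq:G}
\ee

The states $J=0,1,2$ are the trace, the antisymmetric part and the symmetric traceless part of $G$. Let $h$ be the modulus of the spin projection. Let $\Sigma_J^{(h)}$ be the squared amplitude, summed over both signs of the projection and over $a$, and averaged over $e$. Then
\be
\begin{array}{cll}
(J,h)&\mbox{amplitude}&\Sigma_J^{(h)}\\[3pt]
(0,0)&(G^{11}+G^{22}+G^{33})/\sqrt3=(3U+W)\cdot e/\sqrt3&|3U+W|^2/6\\[2pt]
(1,0)&(G^{12}-G^{21})/\sqrt2=-\sqrt2\,W\times e&|W|^2\\[2pt]
(1,1)&(G^{3j}-G^{j3})/\sqrt2=(p\cdot U)\,e^j/(\sqrt2\,m)&2|p\cdot U|^2/M^2\\[2pt]
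(2,0)&(2G^{33}-G^{11}-G^{22})/\sqrt6=2\,W\cdot e/\sqrt6&|W|^2/3\\[2pt]
(2,1)&(G^{3j}+G^{j3})/\sqrt2=(p\cdot U)\,e^j/(\sqrt2\,m)&2|p\cdot U|^2/M^2\\[2pt]
(2,2)&U^ie^j+U^je^i-\delta^{ij}\,U\cdot e&2|U|^2
\end{array}
\label{eq:table}
\ee

It remains to fix the normalization. The integral over the meson wave function gives $(2M)^{-1/2}\sqrt{3/4\pi}\,R'$, where $R'$ is the slope of the radial wave function at the origin. The other factors are $g/m^3$, $\sqrt2$ from spin and $1/\sqrt3$ from colour. Squaring and averaging over the eight gluon colours, we obtain
\be
\frac{d\sigma_J^{(h)}}{dY\,d^2p}=\frac{8\alpha_sR'^2}{M^7}\;x_1g(x_1)\;\frac{\langle\Sigma_J^{(h)}\rangle}{(2\pi)^2}.
\label{eq:master}
\ee
Here $g(x_1)$ is the gluon density of hadron $A$, and $\langle\ldots\rangle$ is the average over the fields of hadron $B$ at momentum fraction $x_2$.

\subsection{One-gluon exchange}

If a single gluon is exchanged, then $\ell=\pm p/2$. Thus $U\propto p/(1+\tau)^2$ and $W=\tau U$, where $\tau=p^2/M^2$. In terms of the unintegrated density $f_g$, with its usual normalization,
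\be
\frac{d^2p}{(2\pi)^2}\,\langle|U|^2\rangle=\pi^2\alpha_s\,\frac{f_g(x_2,p^2)}{(1+\tau)^4}\,\frac{dp^2}{p^2}.
\label{eq:norm}
\ee
Therefore
\be
\frac{d\sigma_{0,1,2}}{dY}=\frac{8\pi^2\alpha_s^2R'^2}{M^7}\,x_1g\int\frac{dp^2}{p^2}\,\frac{f_g}{(1+\tau)^4}
\Big\{\frac{(3+\tau)^2}{6},\ \ 2\tau+\tau^2,\ \ 2+2\tau+\frac{\tau^2}{3}\Big\}.
\label{eq:one}
\ee
The middle entry reproduces the $g^*g\to\chi(1^+)$ cross section of~\cite{SKMR}, including its normalization. At $\tau=0$ we recover the Landau--Yang zero and the familiar ratio $\sigma_0/\sigma_2=3/4$. These checks are sensitive to the relative signs in (\ref{eq:F}).

\section{Relations between $\chi(1^+)$ and $\chi(2^+)$ production}

\subsection{Two identities and a bound}

From (\ref{eq:table}) we read off
\be
\boxed{\ \sigma_2^{(1)}=\sigma_1^{(1)},\qquad \sigma_2^{(0)}=\tfrac13\,\sigma_1^{(0)}\ }
\label{eq:rules}
\ee
at each $Y$ and $p$. The identities hold for every field configuration, before any average is taken. They are therefore unaffected by the number of cascades, by correlations between cascades, and by the small-$x$ evolution of hadron $B$.

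The $^3S_1$ colour-octet channel contributes at the same order in $v$~\cite{BBL}, and it obeys the same identities. For an $S$-wave we set $k=0$ and $z=1/2$. The spin-triplet part of (\ref{eq:vertex}) is then $m\,\sigma\cdot e$, whether the gluon splits before or after crossing the field. So the octet pair has spin vector $e$.

We adopt the standard treatment of the transition of this pair to $\chi_J$. The quark spin is conserved and the unit of orbital angular momentum is added isotropically~\cite{CW}.\footnote{Isotropy is part of the usual universality assumption for polarized octet matrix elements; see~\cite{BCV}. The singlet results do not depend on it.} This amounts to taking $G^{ij}\propto d^ie^j$ and summing the cross section over three orthonormal vectors $d$. The projections in (\ref{eq:table}) give
\be
\sigma_1^{(0)}:\sigma_1^{(1)}:\sigma_2^{(0)}:\sigma_2^{(1)}:\sigma_2^{(2)}=3:3:1:3:6\qquad\mbox{(octet)},
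\label{eq:octet}
\ee
in agreement with (\ref{eq:rules}). Since the identities are linear, they hold for the sum of the two channels, whatever the value of the octet matrix element.

The remaining cross section, $\sigma_2^{(2)}$, obeys an inequality. For the singlet, $|p\cdot U|^2\le p^2|U|^2$ implies $\sigma_2^{(2)}\ge(M^2/p^2)\,\sigma_1^{(1)}$. For the octet, $\sigma_2^{(2)}=2\sigma_1^{(1)}$. Also, by (\ref{eq:rules}),
\be
\sigma_2=\tfrac13\sigma_1+\tfrac23\sigma_1^{(1)}+\sigma_2^{(2)} .
\label{eq:sum}
\ee
Let $f_T=\sigma_1^{(1)}/\sigma_1$ be the transverse fraction of $\chi(1^+)$. For any non-negative octet matrix element it follows that
\be
\boxed{\ R_{21}\ \ge\ \frac13+\Big[\frac23+\min\Big(2,\frac{M^2}{p^2}\Big)\Big]f_T\ \ge\ \frac13\ }
\label{eq:bound}
\ee
Singlet production by one-gluon exchange saturates the first inequality for all $p^2\ge M^2/2$. By (\ref{eq:one}) it gives $R_{21}\to1/3$ at large $p$. This well-known lowest-order limit is thus the greatest lower bound for all fields and all $p$.

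\subsection{A relation between measured quantities}

Consider the decays $\chi_{cJ}\to J/\psi\,\gamma$, or $\chi_{bJ}\to\Upsilon\gamma$, in the electric-dipole approximation. We neglect recoil and integrate over the photon direction~\cite{Faccioli}. Let $L_J$ be the fraction of vector mesons with zero spin projection in the target frame. For a dilepton distribution $1+\lambda_J\cos^2\theta$ it is $L_J=(1-\lambda_J)/(3+\lambda_J)$. The Clebsch--Gordan coefficients give
\be
\sigma_1L_1=\tfrac12\sigma_1^{(1)},\qquad \sigma_2L_2=\tfrac12\sigma_2^{(1)}+\tfrac23\sigma_2^{(0)} .
\ee
Using (\ref{eq:rules}), we have $9\sigma_2L_2=\frac92\sigma_1^{(1)}+2\sigma_1^{(0)}=2\sigma_1+5\sigma_1L_1$. That is,
\be
\boxed{\ 9\,R_{21}\,\frac{1-\lambda_2}{3+\lambda_2}=2+5\,\frac{1-\lambda_1}{3+\lambda_1}\ }
\label{eq:meas}
\ee
Like the Lam--Tung relation for Drell--Yan pairs~\cite{LT}, this contains no parton density and no free parameter. The known values for a transverse octet pair, $R_{21}=5/3$, $\lambda_1=1/5$ and $\lambda_2=21/73$, are one particular solution.

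\subsection{A virtual incoming gluon}

Now let the gluon from hadron $A$ carry transverse momentum $k_1=\kappa e$, so that the field transfers $q=p-k_1$. In the singlet amplitude, eq.~(2.9a) of~\cite{KMV}, the vertex becomes $\bar u\gamma^-v$ and the denominator becomes $l^2+m^2+z\bar z\kappa^2$.

The current $\bar u\gamma^\mu v$ is orthogonal to the sum of the two on-shell quark momenta. We may therefore trade $\bar u\gamma^-v$ for $\bar u\,k_1\!\cdot\!\gamma_\perp v$ and a $\gamma^+$ term that cancels the denominator. The latter term sets $r=0$, where $\Omega^a=0$. So (\ref{eq:vertex}) applies again, now with $l_1=l+zk_1$ and $l_2=-l+\bar zk_1$. This adds $2z\bar z\kappa\,\sigma_3$ to ${\cal V}$.

Consequently (\ref{eq:UW}) and (\ref{eq:G}) hold with $p\to q$ and $D=\ell^2+m^2+\kappa^2/4$, apart from two changes:
\be
G^{j3}=\frac{\kappa\,U^j}{m},\qquad G^{33}=(U+W)\cdot e+\frac{\kappa\,q\cdot U}{2m^2}.
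\ee
At fixed $k_1$, the first identity is violated by
\be
\Sigma_2^{(1)}-\Sigma_1^{(1)}=\frac{8}{M^2}\,{\rm Re}\,[(q\cdot U)^*\,(k_1\cdot U)] .
\label{eq:viol}
\ee
Next we integrate over $p$ at fixed $x_1$ and $x_2$. Then $q$ and $k_1$ are independent variables, and $U$ and $W$ do not depend on the direction $e$. Terms odd in $e$, such as (\ref{eq:viol}), average to zero. This leaves
\be
\Sigma_2^{(1)}=\Sigma_1^{(1)},\qquad \Sigma_2^{(0)}=\tfrac13\Sigma_1^{(0)}+\frac{\kappa^2|q\cdot U|^2}{6m^4}.
\ee
For an octet pair with any spin vector, $G^{3j}$ and $G^{j3}$ come from different $d$ and do not interfere. It therefore gives $\sigma_2^{(1)}=\sigma_1^{(1)}$, and also $\sigma_2=\frac53\sigma_1$.

Thus, for the $p_t$-integrated cross sections, the first identity and the bound $R_{21}\ge1/3$ hold for any non-negative, azimuthally symmetric distribution of $k_1$.

\section{Production via a pair of cascades}

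To obtain absolute rates we must specify the field. From here on we consider the colour singlet, with $k_1=0$, integrated over $p$. Write $V(x)={\rm P}\exp\,[\,i\int ds\,{\cal A}^a(s,x)t^a]$, where $s$ is the light-cone time. Independent cascades are described by the Gaussian ensemble~\cite{MV}
\be
\langle{\cal A}^a(s,x){\cal A}^b(s',x')\rangle=\delta^{ab}\delta(s-s')\,\mu(s)\,\big[{\rm const}-\tfrac34\Gamma(x-x')\big],\qquad\int ds\,\mu=1 .
\label{eq:gauss}
\ee
The $S$-matrix of a colour dipole is then $e^{-\Gamma(r)}$. The $n$-cascade term is the term of order $\Gamma^n$, including absorptive corrections.

As in~\cite{SKMR}, we keep one collinear logarithm for each cascade. This means
\be
\Gamma(r)=\tfrac14Q_s^2r^2,\qquad Q_s^2(b)=\tfrac{2\pi^2}{3}\,\alpha_s\,x_2g(x_2)\,\rho(b),
\label{eq:LL}
\ee
with the normalization corresponding to (\ref{eq:norm}). The transverse profile $\rho$ of the hadron has unit integral and is taken to vary slowly on the scale $1/m$. In this approximation ${\cal A}$ is locally a linear function of $x$.

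The Fourier transform of (\ref{eq:UW}) is
\be
\{U,W\}=i\int d^2b\,e^{-ip\cdot b}\int d^2r\;\hat r\,\{\phi_U,\phi_W\}\,\Omega^a(b,r),
\label{eq:coord}
\ee
\be
\phi_U=\frac{m^4}{4\pi}\,rK_0(mr),\qquad \phi_W=\frac{m^3}{2\pi}K_1(mr)-\phi_U ,
\ee
where $\hat r$ is the unit vector along $r$. Standard Bessel integrals give
\be
\int d^2r\,\phi_U\,\{r,r^3\}=\Big\{2,\frac{32}{m^2}\Big\},\quad
\int d^2r\,\phi_W\,\{r,r^3\}=\Big\{0,-\frac{16}{m^2}\Big\},\quad
\int d^2r\,\phi_U^2=\frac{m^4}{24\pi}.
\label{eq:mom}
\ee

Only the part of $\Omega^a$ that is odd in $r$ contributes. It equals $\frac i2\,r\cdot A^a(b)+O(r^3)$, where $A_i=-iV^\dagger\partial_iV$. At leading power in $1/m$, therefore, $W=0$ and $U$ is the Fourier transform of $-A/2$. So $\chi(1^+)$ is transversely polarized and couples to the divergence of $A$.

Let $V(s)$ be the Wilson line truncated at time $s$, and put $E_i(s)=V^\dagger(s)\,\partial_i{\cal A}\,V(s)$. Then $A_i=\int ds\,E_i$, and one more derivative gives
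\be
\partial_iA_i^a=\int ds\,\big(V^\dagger\,\nabla^2\!{\cal A}\;V\big)^a+f^{abc}\int_{s'<s}ds\,ds'\,E_i^b(s')\,E_i^c(s).
\label{eq:div}
\ee
The first term is production through the virtuality of a gluon, as in Sect.~2.2. It lacks a collinear logarithm and vanishes for (\ref{eq:LL}). The second term is the $g+(gg)\to\chi(1^+)$ vertex.

By (\ref{eq:gauss}), $\langle E_i^aE_j^b\rangle=\frac38Q_s^2\,\mu\,\delta^{ab}\delta_{ij}\delta(s-s')$. The mean square of the second term is then $24\cdot2\cdot\frac12\,(\frac38Q_s^2)^2=\frac{27}{8}Q_s^4$, where the first three factors come from colour, from the transverse index and from the time ordering. Hence
\be
\int\frac{d^2p}{(2\pi)^2}\,\langle\Sigma_1^{(1)}\rangle=\int d^2b\;\frac{27\,Q_s^4}{16M^2}.
\label{eq:2c}
\ee
For the Gaussian profile used in~\cite{SKMR}, $\int d^2b\,\rho^2=2/\sigma_{\rm eff}$, where $\sigma_{\rm eff}$ is the effective cross section of double parton scattering. The two-cascade term is then
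\be
\boxed{\ \frac{d\sigma_1}{dY}\bigg|_{\rm 2\ cascades}=\frac{12\pi^4\alpha_s^3R'^2}{\sigma_{\rm eff}\,M^9}\;x_1g(x_1)\,[x_2g(x_2)]^2\ }
\label{eq:two}
\ee
In $pp$ collisions the term with the two hadrons interchanged should be added.

This term does not vanish. The colour-symmetric coupling considered in~\cite{SS} does drop out, since it is even in $r$. The antisymmetric coupling in (\ref{eq:div}) survives because, in the ensemble (\ref{eq:gauss}), the two cascades act at different times $s$.

Our coefficient differs from that of~\cite{SKMR}. If both of their densities are evaluated at $x_2$, their formula has $8\pi^3/3$ in place of $12\pi^4$, which is smaller by a factor $9\pi/2$.\footnote{In~\cite{SKMR} one density is evaluated at a smaller $x$, so their tables cannot simply be multiplied by this factor.} We have not traced every part of this factor, but the vertices differ, and the vertex can be tested by crossing.

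At $\hat t=0$ the squared $gg\to\chi(1^+)g$ matrix element~\cite{GTW}, quoted as eq.~(1) of~\cite{SKMR}, is proportional to $(\hat s-\hat u)^2$. For two collinear incoming gluons that share their momentum in fractions $y$ and $1-y$, we have $\hat s=yM^2$ and $\hat u=(1-y)M^2$. The amplitude must therefore vanish at $y=1/2$. The vertex $f^{abc}A_i^b\,\partial_sA_i^c$ in (\ref{eq:div}) is indeed proportional to $1-2y$. The amplitude printed in~\cite{SKMR} does not vanish there. Moreover, it multiplies $f^{abc}$ by a factor symmetric in the two gluons, whereas Bose symmetry requires an antisymmetric one.

\section{Production via any number of cascades}

\subsection{Summation of the cascades}

We need $C=\langle\Omega^a(b,r)\,\Omega^{a}(b',r')^*\rangle$, which we evaluate by the standard colour-matrix method~\cite{KTH,quad}. Label the quark and antiquark 1, 2 in the amplitude and 3, 4 in its conjugate. There are two overall singlet states, $|1\rangle$ and $|8\rangle$, named after the colour of the pair (12). For the ensemble (\ref{eq:gauss}),
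\be
C=3\sqrt2\;[e^{-H}]_{18},\qquad H=-\tfrac34\sum_{i<j}T_i\cdot T_j\;\Gamma(x_i-x_j).
\ee
The factors 3 and $\sqrt2$ are the norms of the final and initial colour tensors. The colour matrices are
\be
T_1\cdot T_2=T_3\cdot T_4={\rm diag}\,(-\tfrac43,\tfrac16),\qquad T_1\cdot T_3=T_2\cdot T_4=\tfrac16-\tfrac32\,\nu\nu^T ,
\ee
where $\nu=(1,\sqrt8)/3$ is the state in which (13) is a singlet. The matrix $T_1\cdot T_4=T_2\cdot T_3$ follows from $\sum_iT_i=0$. With (\ref{eq:LL}) and $\Delta=b-b'$ we find
\be
H=\frac{Q_s^2}{4}\begin{pmatrix}r^2+r'^2&-r\cdot r'/\sqrt2\\[3pt]-r\cdot r'/\sqrt2\ \ &\frac7{16}(r^2+r'^2)-\frac58\,r\cdot r'+\frac94\Delta^2\end{pmatrix}.
\label{eq:H}
\ee

Integration over $p$ sets $\Delta=0$, and turns $p^ip^j$ into $-\partial^2/\partial\Delta^i\partial\Delta^j=-\frac98Q_s^2\,\delta^{ij}\,\partial/\partial H_{88}$. Thus
\be
\frac{d\sigma_J^{(h)}}{dY\,d^2b}=\frac{8\alpha_sR'^2}{M^7}\,x_1g(x_1)\;I_J^{(h)} ,
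\ee
where
\be
\begin{aligned}
I_2^{(2)}&=6\sqrt2\int d^2r\,d^2r'\;\hat r\cdot\hat r'\,\phi_U\phi_U'\;[e^{-H}]_{18},\\
I_1^{(0)}=3I_2^{(0)}&=3\sqrt2\int d^2r\,d^2r'\;\hat r\cdot\hat r'\,\phi_W\phi_W'\;[e^{-H}]_{18},\\
I_1^{(1)}=I_2^{(1)}&=\frac{27\sqrt2\,Q_s^2}{4M^2}\int d^2r\,d^2r'\;\hat r\cdot\hat r'\,\phi_U\phi_U'\int_0^1dt\,[e^{-tH}]_{18}\,[e^{-(1-t)H}]_{88}.
\end{aligned}
\label{eq:I}
\ee
A prime on $\phi$ denotes the argument $r'$. These integrals sum the LL terms from all numbers of cascades.

To control them, put $a=r^2+r'^2$ and $c=2r\cdot r'$, so that $|c|\le a$. At $\Delta=0$ the determinant and trace of $H$ are non-negative. Its smaller eigenvalue $\Lambda$ therefore satisfies
\be
\Lambda\ \ge\ \frac{\det H}{{\rm tr}\,H}=\frac{Q_s^2}{4}\,(r-r')^2\,\frac{7a+2c}{23a-5c}\ \ge\ \frac{5}{112}\,Q_s^2\,(r-r')^2 .
\label{eq:gap}
\ee

\subsection{Weak fields}

The expansion parameter is $\zeta=Q_s^2/m^2$. We have
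\be
[e^{-H}]_{18}=-H_{18}\Big[1-\frac{H_{11}+H_{88}}{2}+\frac{H_{11}^2+H_{11}H_{88}+H_{88}^2+H_{18}^2}{6}-\ldots\Big].
\label{eq:exp}
\ee
Since $H\ge0$, the remainders are bounded by polynomials in $r$ and $r'$. They are integrable against the exponentially falling $\phi$, so we may integrate term by term.

In the $\phi_U$ integrals, terms in the bracket that are odd in $r\cdot r'$ drop out. By (\ref{eq:mom}), $r^2$ and $r'^2$ are each replaced by $16/m^2$. At first order, therefore, $H_{11}\to8\zeta$ and $H_{88}\to\frac72\zeta$. For $I_1^{(1)}$ the bracket is replaced by minus its derivative with respect to $H_{88}$, which is $\frac12[1-\frac13(H_{11}+2H_{88})]\to\frac12(1-5\zeta)$.

In $I_1^{(0)}$ the first moment of $\phi_W$ vanishes, so we need terms cubic in both $r$ and $r'$. These first occur at third order, where the relevant part of the bracket is
\be
\frac{Q_s^4}{96}\,r^2r'^2\Big(\frac{417}{128}+\frac{57}{64}\cos^2\varphi\Big),\qquad\cos\varphi=\hat r\cdot\hat r' .
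\ee
The angular averages of $\cos^2\varphi$ and $\cos^4\varphi$ are $1/2$ and $3/8$. Using (\ref{eq:mom}) again, we obtain
\be
\begin{aligned}
I_2^{(2)}&=3Q_s^2\,\big[1-\tfrac{23}{4}\zeta+O(\zeta^2)\big],\\
I_1^{(1)}&=3Q_s^2\,\big[\tfrac{9}{64}\zeta-\tfrac{45}{64}\zeta^2+O(\zeta^3)\big],\\
I_1^{(0)}&=3Q_s^2\,\big[\tfrac{335}{256}\zeta^2+O(\zeta^3)\big].
\end{aligned}
\label{eq:series}
\ee
The first term of $I_1^{(1)}$ equals $27Q_s^4/16M^2$, which confirms (\ref{eq:2c}) by a second method. At this accuracy longitudinal $\chi(1^+)$ production starts with three cascades. Summed over polarizations, the three-cascade term is $\frac{155}{36}\zeta$ times the two-cascade term.

\subsection{Strong fields}

In (\ref{eq:I}) put $r'=r+\delta/Q_s$. The Jacobian cancels the prefactor $Q_s^2$ of $I_1^{(1)}$. By (\ref{eq:gap}), the $t$ integral is at most $e^{-5\delta^2/112}$ in modulus. Since $\phi_U$ is square integrable, $I_1^{(1)}$ is bounded uniformly in $Q_s$.

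Now let $Q_s\to\infty$ at fixed $\delta$ and $r\ne0$. The larger eigenvalue of $H$ diverges. The smaller one tends to the limit of $\det H/{\rm tr}\,H$, which is $\delta^2/8$, and its eigenvector tends to $\nu$. The $t$ integral therefore tends to $\frac{\sqrt8}{9}\cdot\frac89\,e^{-\delta^2/8}$. Dominated convergence, together with the continuity of translations in $L^2$, gives
\be
I_1^{(1)}\ \to\ \frac{27\sqrt2}{4M^2}\cdot\frac{8\sqrt8}{81}\cdot8\pi\cdot\frac{m^4}{24\pi}=\frac{M^2}{18}.
\ee

The other two integrals have no prefactor $Q_s^2$. The same bound gives $I_2^{(2)}=O(m^2/\zeta)$. For $I_1^{(0)}$, note that $\phi_W\simeq m^2/2\pi r$ at small $r$, and split $\phi_W$ at $r=1/Q_s$. The inner part has $L^1$ norm $O(m^2/Q_s)$, and the outer part has squared $L^2$ norm $O(m^4\ln\zeta)$. The Gaussian majorant is a positive-definite kernel, so the cross term is bounded by the two diagonal terms. Hence $I_1^{(0)}=O(m^2\ln\zeta/\zeta)$.

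Only $h=1$ survives, and the first identity (\ref{eq:rules}) then fixes the ratio. For the colour singlet,
\be
\boxed{\ \lim_{\zeta\to\infty}\frac{d\sigma_1}{dY\,d^2b}=\frac{4\alpha_sR'^2}{9M^5}\;x_1g(x_1),\qquad R_{21}=1+O\Big(\frac{\ln\zeta}{\zeta}\Big)\ }
\label{eq:black}
\ee
The gluon density of hadron $B$ has dropped out.

\section{Discussion}

Table~\ref{tab:1} summarizes how the spin states respond to the gluon density. The mechanism proposed in~\cite{SKMR} is present, with the coefficient (\ref{eq:two}). However, its growth as $[x_2g]^2$ describes only the region $\zeta\ll1$, and the full LL cross section per unit area stays bounded.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l||c|c|c|}\hline
 & cascades needed & $\zeta\ll1$ & $\zeta\to\infty$\\ \hline
$I_2^{(2)}/m^2$ & 1 & $3\zeta$ & $O(1/\zeta)$\\
$I_1^{(1)}/m^2=I_2^{(1)}/m^2$ & 2 & $27\zeta^2/64$ & $2/9$\\
$I_1^{(0)}/m^2=3I_2^{(0)}/m^2$ & 3 & $1005\,\zeta^3/256$ & $O(\ln\zeta/\zeta)$\\ \hline
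\end{tabular}
\end{center}
\caption{\sf Colour-singlet production per unit area at LL accuracy. The one-cascade $\chi(1^+)$ term in (\ref{eq:one}) has no collinear logarithm on the side of hadron $B$ and is not included.}
\label{tab:1}
\end{table}

To see where truncation at two cascades fails, take the inputs of~\cite{SKMR}: $\sigma_{\rm eff}=10$~mb, with $\alpha_s=0.335$ for charm and $0.22$ for bottom. Replacing $\rho$ by its mean value $2/\sigma_{\rm eff}$ gives $\zeta\simeq0.056\,x_2g$ for $\chi_c$ and $\zeta\simeq0.0046\,x_2g$ for $\chi_b$. The three-cascade term equals the two-cascade term at $x_2g\simeq4$ and $x_2g\simeq50$ respectively. With these inputs, $\chi_c$ production at the LHC requires the full sum (\ref{eq:I}). We have not evaluated it numerically.

The results of Sects.~4 and 5 rely on (\ref{eq:gauss}) and (\ref{eq:LL}). In addition, (\ref{eq:black}) is the limit of the cross section at lowest order in $v$. By (\ref{eq:l}), the non-relativistic expansion requires $vQ_s\ll m$. So (\ref{eq:black}) settles the asymptotic behaviour of the mechanism of~\cite{SKMR}, but it is not an explanation of the present data.

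The results of Sect.~3 need no assumption about the field, and they restrict any explanation of a small $R_{21}$ by rescattering. By (\ref{eq:sum}), $R_{21}<1$ if and only if $\sigma_1^{(0)}>\frac32\sigma_2^{(2)}$. A ratio below one therefore requires longitudinal $\chi(1^+)$ mesons, which the term (\ref{eq:two}) does not supply. Quantitatively, if $R_{21}\le1$ at some $p_t\le M$, then (\ref{eq:bound}) gives $f_T\le2/5$, that is $\lambda_1\ge1/3$.

The relation (\ref{eq:meas}) could be tested at forward rapidity, with the polarization axis along the small-$x$ hadron. It also ties together the two polarizations that must be assumed when $R_{21}$ is corrected for acceptance. Since it holds for every input used in~\cite{HL}, it can help to locate the origin of the discrepancy found there in $pp$ collisions. A violation could not be repaired by changing the saturation scale, the Wilson-line correlators or the octet matrix element. It would point to the transverse momentum of the incoming gluon, as in (\ref{eq:viol}), or to radiative, relativistic or sub-eikonal corrections.

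\end{document}
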